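\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prop}{\operatorname{Prop}}
\newcommand{\PropSame}{\operatorname{PropSame}}
\newcommand{\Boxes}{\mathit{Boxes}}
\newcommand{\Rotated}{\mathit{Rotated}}
\newcommand{\Fat}{\textsc{Fat}}
\newcommand{\Thin}{\textsc{Thin}}
\newcommand{\Mixed}{\textsc{Mixed}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title{Fair and Fat: Cake-Cutting With and Without Walls,\\ in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heterogeneous $d$-dimensional cake is to be divided among $n$ agents with different valuations, and each agent must receive a single fat box, that is, a box of bounded aspect ratio. Segal-Halevi, Nitzan, Hassidim and Aumann conjectured that in two dimensions this requirement asymptotically halves the share that can be guaranteed, both for bounded cakes and for the whole plane. We solve the problem for a cubical cake in every dimension, and we disprove the conjecture for the plane. In a cube, with axis-parallel boxes of aspect ratio at most any fixed $R\ge 6$, the optimal guarantee is exactly $1/(d(n-1)+1)$. In unbounded space, with boxes of arbitrary orientation, every agent can be guaranteed $1/((1+\varepsilon)n)$, with an aspect ratio independent of $n$. We also show that requiring exact cubes costs a factor exponential in $d$, and that the plane does not always admit a proportional division into arbitrarily rotated squares.
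\end{abstract}

\section{Introduction}

The oldest guarantee in the theory of fair division is \emph{proportionality}: a divisible good can be split among $n$ people so that each of them, by his own valuation, receives at least $1/n$ of it \cite{Steinhaus}. When the good is an interval, the pieces can even be intervals \cite{DS}. When the good is land, storage space or a range of several design parameters, parallel cuts give long and thin pieces, which may be useless to their owners.

Segal-Halevi, Nitzan, Hassidim and Aumann \cite{FS} asked what remains of proportionality when the pieces must be squares or fat rectangles. They showed that a constant fraction of the proportional share survives, and that some loss is unavoidable. The following example, which extends one of theirs, shows where the loss comes from.

\begin{example}\label{ex:corner}
A cubical warehouse has four valuable spots of equal worth. One is at a corner, and the other three lie on the edges leaving that corner, at equal distances from it. A fat box that reaches two spots cannot extend through the walls, so it must fill a region near the corner. Two such boxes overlap. Hence one of two tenants receives at most a quarter of the value. If the walls are removed, the boxes can extend outwards, and each tenant can take two spots.
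\end{example}

How large can this loss be with many agents? How does it grow with the dimension? Is it caused by the walls, or by fatness itself? For two dimensions, \cite{FS} conjectures that the attainable share with fat rectangles is
\[
\frac{1}{2n+\mathit{Geom}(C)},
\]
where $\mathit{Geom}(C)$ depends only on the cake $C$. Its authors expect the coefficient $2$ even for the unbounded plane, and they single out the plane with rotated pieces as their most interesting open case. They also ask about three or more dimensions. This paper takes up these questions.

\subsection{Fat boxes}

A box is \emph{$R$-fat} if its longest side is at most $R$ times its shortest side. We write $\Boxes_R$ for the family of axis-parallel $R$-fat boxes, and $\Rotated_R$ for the family of $R$-fat boxes of all orientations. Thus $\Boxes_1$ is the family of axis-parallel cubes. The quantity $\Prop(C,n,S)$ is the fraction of his total value that can be guaranteed to each of $n$ agents when $C$ is divided into pieces from $S$. The quantity $\PropSame(C,n,S)$ is its analogue for agents with identical valuations.

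\subsection{Results}

Our first result is an exact formula for a cake with walls.

\begin{theorem}\label{thm:walls}
Let $d\ge2$, $R\ge6$ and $n\ge1$. If $C\subset\RR^d$ is an axis-parallel $R$-fat box, then
\[
\Prop(C,n,\Boxes_R)=\PropSame(C,n,\Boxes_R)=\frac1{d(n-1)+1}.
\]
If $C$ is a union of $q$ disjoint such boxes, both quantities lie between $1/(d(n-1)+q)$ and $1/(d(n-1)+1)$.
\end{theorem}

Every finite union of axis-parallel boxes is of the second kind for some $q$. So every such cake has proportionality $1/(dn+O(1))$, and the conjectured coefficient $2$ is the dimension of the plane. Differences between the valuations cost nothing in a cube, and neither does lowering the aspect ratio from any finite value to $6$.

Our second result shows that the loss almost disappears when there are no walls.

\begin{theorem}\label{thm:open}
For every $d\ge2$ and $\varepsilon>0$ there is an $R$ such that, for every $n\geq1$,
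\[
\Prop(\RR^d,n,\Rotated_R)\ge\frac1{(1+\varepsilon)n}.
\]
\end{theorem}

With $d=2$ and $\varepsilon<1$ this disproves the conjecture. In a square, the bound $1/(2n-1)$ of \cite{FS} holds for rotated rectangles of any finite aspect ratio. So as $R$ grows, the coefficient of $n$ stays at $2$ in the square and tends to $1$ in the plane. Theorem~\ref{thm:open} uses both a large $R$ and the freedom to rotate. It does not decide the versions of the conjecture for squares or for axis-parallel pieces in the plane. For rotated squares, we answer the existence question of \cite{FS}: a proportional division of the plane need not exist (Claim~\ref{cl:squares}).

In two dimensions, the bounds of \cite{FS} for squares and for fat rectangles nearly coincide. In high dimension the two families behave very differently.

\begin{theorem}\label{thm:cubes}
If $C\subset\RR^d$ is a cube, $d\geq 2$ and $n\ge2^{d+2}$, then
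\[
\frac{6^{1-d}}{dn}\le\Prop(C,n,\Boxes_1)\le\PropSame(C,n,\Boxes_1)\le\frac{32\cdot 2^{-d/5}}{n}.
\]
\end{theorem}

Table~\ref{tab} compares these results with the earlier guarantees.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Cake & Pieces & Guarantee in \cite{FS} ($d=2$) & This paper (all $d\ge 2$)\\
\hline\hline
Cube & $\Boxes_R$, $R\ge6$ & $1/(4n-5)$ & exactly $1/(d(n-1)+1)$\\
Whole space & $\Rotated_R$, $R$ large & $1/\max(2n-4,n)$ & at least $1/((1+\varepsilon)n)$\\
Cube & cubes & $1/(4n-4)$ & $1/(2^{\Theta(d)}n)$ for large $n$\\
\hline
\end{tabular}
\caption{Shares that can be guaranteed to $n\ge2$ agents with different valuations.}\label{tab}
\end{table}

\subsection{Techniques}

The proof of Theorem~\ref{thm:walls} must cope with boxes that have become thin. It rests on a dichotomy: either a thin box can accommodate $k$ agents, or $k+1$ agents can be accommodated once their pieces may protrude from it. A two-dimensional dichotomy of this kind, for identical valuations, is the ``thin procedure'' of \cite{FS}. We add two ideas. First, the value required of a thin box drops by one for each additional short side, which permits an induction on the number of short sides. Second, the first alternative is proved for \emph{every} choice of $k$ out of $k+1$ agents. This lets two subproblems share an agent, and resolves the incompatibility between different agents' outcomes that is noted in \cite{FS}.

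For Theorem~\ref{thm:open}, a bounded group of agents can choose axes with which none of their valuations is aligned. In these axes every box contains a fat box of almost the same value. A large group is split into smaller ones by a spherical fence with an empty strip around it. The few agents whose value is concentrated near the fence are served there before the split.

\subsection{Paper structure}

Section~\ref{sec:model} gives the model, and Section~\ref{sec:neg} the impossibility results. Section~\ref{sec:auctions} prepares two ways of splitting a group of agents. Section~\ref{sec:proc} proves the positive results, and Section~\ref{sec:future} lists open questions.

\subsection{Related work}

The closest work is \cite{FS}. Besides the guarantees in Table~\ref{tab}, it proves the case $d=2$ of our formula for identical valuations, and for different valuations when the square has only two or three walls. We use its eval auction and extend its nested water-pool construction, the idea of which it attributes to Boris Bukh.

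The same authors later studied envy-free division of land \cite{EF}. They obtain a share $1/O(n^2)$ with squares. They also show that full proportionality on a fat $d$-dimensional cake is attainable with $O(n^{1/d})$-fat pieces of unrestricted shape, and that this order is necessary. Elkind, Segal-Halevi and Suksompong \cite{ESS} give maximin guarantees for fat rectangles in the plane. Sober\'on and Yu \cite{SY} study fair convex partitions of $\RR^d$ without a fatness requirement.

In computational geometry, de Berg, Onak and Sidiropoulos \cite{BOS} obtain fat rectangular partitions with approximately prescribed volumes, which corresponds to a uniform valuation. Our choice of a separating sphere is the standard one from geometric separator theorems \cite{SW}. Selecting the smallest of several fat objects first is also standard \cite{Marathe,FS}.

\section{Model and Terminology}\label{sec:model}

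The \emph{cake} is a set $C\subseteq\RR^d$, where $d\ge2$. Each agent $i$ has a \emph{valuation} $V_i$, a nonzero measure on $C$ with a bounded density and bounded support. Boxes are closed and have positive side-lengths. They are axis-parallel unless stated otherwise. Pieces are called \emph{disjoint} if their interiors are disjoint.

Given a family $S$ of usable pieces, an \emph{allocation} consists of disjoint pieces $X_1,\dots,X_n\in S$ contained in $C$. Some cake may be left over. We define
\[
\Prop(C,n,S)=\inf_{V_1,\dots,V_n}\ \sup_{X_1,\dots,X_n}\ \min_i \frac{V_i(X_i)}{V_i(C)} .
\]
In $\PropSame$ the infimum is restricted to $V_1=\dots=V_n$, so $\Prop\le\PropSame\le1/n$.

A group of agents is \emph{served in $X$} if its members can be given disjoint usable pieces inside $X$, each worth at least $1$ to its recipient. When proving that a group can be served, we may scale its valuations down or restrict them to a subset. A box cake can always be rescaled, and its axes permuted or reflected.

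\section{Impossibility Results}\label{sec:neg}

A \emph{pool} is a small cube carrying a uniformly spread value. If a valuation has total value $M$, and at most $n-1$ disjoint usable pieces can each be worth more than $1$, then $\PropSame\le1/M$.

\subsection{Impossibility results for fat boxes}

\begin{claim}\label{cl:corner}
If $C$ is a finite union of boxes and $R\ge1$, then
$\PropSame(C,n,\Boxes_R)\le1/(d(n-1)+1)$.
\end{claim}

\begin{proof}
Put the origin at the lexicographically smallest point of $C$. It is the lower corner of every box in $C$ that contains it. After scaling we therefore have $C\cap[-2,2]^d=[0,2]^d$. Consequently, a box in $C$ that meets $[0,2]^d$ lies in the nonnegative orthant.

Let $\lambda=1/(10R)$. Place pools of value $1$ and side $\lambda^n$ with lower corners at the origin and at the points $\lambda^l e_i$, for $0\le l\le n-2$ and $1\le i\le d$. There are $d(n-1)+1$ pools.

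Suppose an $R$-fat box $Q$ meets two pools. Among the pools it meets, other than the one at the origin, choose one with the smallest $l$, say at $\lambda^le_i$. In each coordinate the lower end of $Q$ lies in $[0,2\lambda^{l+1}]=[0,\lambda^l/(5R)]$. For coordinate $i$ this follows from the other pool, and for the remaining coordinates from the chosen pool. The $i$-th side of $Q$ is thus at least $\lambda^l/2$, and all its sides are at least $\lambda^l/(2R)$. So the point $\frac{\lambda^l}{3R}(1,\dots,1)$ is interior to $Q$. There are only $n-1$ such points.
\end{proof}

\subsection{Impossibility results for cubes}

\begin{claim}\label{cl:cubes}
If $C$ is a cube and $n\ge2^{d+2}$, then $\PropSame(C,n,\Boxes_1)\le32\cdot2^{-d/5}/n$.
\end{claim}

\begin{proof}
Take $C=[0,3]^d$, $q=2^d$ and $\eta=1/(100q)$. The \emph{positions} are the $q$ numbers $1,\,1+10\eta,\dots,1+10(q-1)\eta$. The \emph{types} are the nonempty sets $I\subseteq\{1,\dots,d\}$. A \emph{layer} has, for each position $a$ and type $I$, a pool of side $\eta$ and value $1/(2q)$ with lower corner $a\sum_{i\in I}e_i$. Each type is worth $1/2$, and the layer is worth at least $2^{d-2}$. Use $k$ layers, each obtained from the previous one by scaling by $\eta/2$ towards the origin.

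Fix a layer, and rescale so that it has the coordinates above. All later layers then lie in $[0,\eta]^d$. Consider a family of disjoint cubes worth more than $1$ for which this is the first layer they meet. We show that it has at most $N=2\cdot2^{4d/5}$ members.

Let $Q=\prod_i[t_i,t_i+s]$ be a member. It meets two types or a later layer, so $s\ge1-\eta>0.9$. Also $0\le t_i<1.2$. Put $J(Q)=\{i:t_i\ge1/2\}$. The point with coordinates $1.3$ on $J(Q)$ and $0.7$ elsewhere is interior to $Q$, so different members have different sets $J(Q)$. By the entropy bound on binomial sums, at most $2^{4d/5}$ members have $|J(Q)|\le d/5$.

Now let $|J(Q)|>d/5$. Then $Q$ meets no later layer, and every type it meets contains the set $\{i:t_i>\eta\}\supseteq J(Q)$. Call a pool met by $Q$ \emph{ordinary} if its type strictly contains $\{i:t_i>\eta\}$. The position $a$ of an ordinary pool satisfies $a\le s+\eta$. The ordinary pools contribute more than $1/2$ to the value of $Q$, and those at one position contribute at most $2^{-|J(Q)|-1}$. So their positions span at least $2^{|J(Q)|}>2^{d/5}$ of the gaps between consecutive positions.

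If $Q$ and $Q'$ are two such members, disjointness gives a coordinate $i$ with, say, $t_i\ge t_i'+s'\ge s'$. Every pool met by $Q$ then has position $a\ge s'-\eta$, while every ordinary pool of $Q'$ has position $a'\le s'+\eta$. Positions are $10\eta$ apart, so $a\ge a'$. Thus $Q$ and $Q'$ span different gaps, and there are at most $q/2^{d/5}=2^{4d/5}$ such members. This proves the bound $N$.

Take $k=\lfloor(n-1)/N\rfloor\ge n/(4N)$. At most $n-1$ disjoint cubes are worth more than $1$, and the total value is at least $2^{d-2}k\ge2^{d/5}n/32$.
\end{proof}

\subsection{Impossibility results for zero walls}

We use the following result of \cite[Section 3.3]{FS}. For all large $n$ there are a valuation $V_0$ of the plane, of total value $1$, and a number $\beta<1/n$, such that among any $n$ disjoint, mutually parallel squares one is worth at most $\beta$.

\begin{claim}\label{cl:squares}
For all large $n$ there is a valuation of the plane for which no $n$ disjoint squares, of arbitrary orientations, are each worth $1/n$ of the total.
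\end{claim}

\begin{proof}
Let $U$ be the uniform probability measure on an open disc containing the support of $V_0$. Let $V=(1-\tau)V_0+\tau U$, where $0<\tau<1/n-\beta$. Suppose $n$ disjoint squares have $V$-value at least $1/n$ each. They exhaust the value, so they cover the disc. Two disjoint squares that are not parallel have at most one common point, and the disc remains connected when finitely many points are removed. Hence all the squares are parallel. Each has $V_0$-value at least $1/n-\tau>\beta$, a contradiction.
\end{proof}

\section{Auctions and Marks}\label{sec:auctions}

\subsection{Eval auction}

We recall the \emph{eval auction} of \cite{FS}. Given a region $X$ and an increasing function $g$, order the agents by decreasing value of $X$. Let $t$ be the largest index for which the $t$-th agent values $X$ at least $g(t)$, or $0$ if there is none. The first $t$ agents are the \emph{winners}. Every winner values $X$ at least $g(t)$, and every other agent values it less than $g(t+1)$. The next lemma is the archipelago argument of \cite{FS}.

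\begin{lemma}\label{lem:arch}
Let $X_1,\dots,X_q$ be disjoint regions and $a\ge1$. Suppose that, for all $j$ and $t$, any $t$ agents who value $X_j$ at least $a(t-1)+1$ are served in $X_j$. Then any $n$ agents who value the union at least $a(n-1)+q$ are served in the union.
\end{lemma}

\begin{proof}
Use induction on $q$, the case $q=1$ being the hypothesis. Auction $X_q$ with $g(t)=a(t-1)+1$ and serve the $t$ winners there. The others value the remaining regions more than $a(n-t-1)+q-1$.
\end{proof}

When all boxes are usable, regardless of fatness, the hypothesis holds for boxes $X_j$ with $a=1$, by one-dimensional proportional division \cite{DS}.

\subsection{Marks and the leading group}\label{sub:marks}

For a box $X$, write $X[s,t]=\{x\in X:s\le x_1\le t\}$ for its \emph{slice} between $s$ and $t$. Suppose the first side of $X$ starts at $0$, and put $F_i(x)=V_i(X[0,x])$. This function is continuous and nondecreasing. The \emph{$j$-mark} of agent $i$ is the least $x\ge0$ with $F_i(x)\ge dj$.

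Suppose at least $j+1$ agents have $j$-marks at most $1$, and at most $j+1$ agents have been declared \emph{rich}. The \emph{leading group} $G$ consists of all rich agents, completed to $j+1$ members by the non-rich agents with the smallest $j$-marks. Its \emph{pivot} $f$ is a member with the largest $j$-mark, which we denote by $a$. Two properties follow directly.
\begin{enumerate}
\item[(G1)] Every non-rich member of $G$ has $j$-mark at most $1$.
\item[(G2)] If $f$ is not rich, then $a\le1$, and $F_i(a)\le dj$ for $i=f$ and for all $i\notin G$.
\end{enumerate}

\section{Division Procedures}\label{sec:proc}

\subsection{A cake with walls}

Fix $R\ge6$. In this subsection ``fat'' means $R$-fat, and the usable pieces are $\Boxes_R$. A side of a box $A$ is \emph{short} if it is at most $R$ times the shortest side of $A$. Let $r(A)$ be the number of coordinates in which $A$ has a short side. Then $1\le r(A)\le d$, and $A$ is fat exactly when $r(A)=d$.

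We prove three statements by simultaneous induction on $k\ge0$. Each concerns $k+1$ agents.

\begin{description}
\item[$\Fat(k)$.] If every agent values a fat box $B$ at least $dk+1$, then the agents are served in $B$.

\item[$\Thin(k)$.] Let $A\subseteq B$ be boxes with $B$ fat. If every agent values $A$ at least $dk+1-r(A)$, then at least one of the following holds:
\begin{itemize}
\item[(out)] all $k+1$ agents are served in $B$;
\item[(in)] every $k$ of the agents are served in $A$.
\end{itemize}

\item[$\Mixed(k)$.] Let $B$ have first side $[0,\ell]$ with $\ell\ge3$, and suppose all its slices of length at least $1$ are fat. Call an agent \emph{full} if he values $B$ at least $dk+1$. Suppose that every agent who is not full has $k$-mark at most $1$, and that the largest $k$-mark is attained by a full agent. Then the agents are served in $B$.
\end{description}

All three are immediate for $k=0$. Note that $\Thin(k)$ applies to any box $A\subseteq B$ that all agents value at least $dk$. Also, $\Mixed(k)$ implies $\Fat(k)$: scale $B$ so that its first side is a longest one and equals $[0,R]$. Its other sides then have lengths in $[1,R]$, so its slices of length at least $1$ are fat, and all agents are full.

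Let $k\ge1$, and assume the three statements for all smaller indices. We prove $\Thin(k)$ and then $\Mixed(k)$.

\subsubsection{Thin procedure}

We use downward induction on $r=r(A)$. If $r=d$, then (in) holds by $\Fat(k-1)$. Assume $r<d$.

Choose coordinates and scale so that a longest side of $A$ is its first side, $[0,R]$. Shorten every side of $B$ that is longer than $R$ to length $R$, keeping $A\subseteq B$. Now $B$ has first side $[0,R]$, and its slices of length at least $1$ are fat. The shortest side of $A$ has length $w<1$, because $A$ is not fat. So the first side of $A$ is not short, and $r(A[s,t])\ge r$ whenever $t-s\ge1$.

Restrict the valuations to $A$, and scale them so that each total is exactly $M=dk+1-r\ge2$. Put $F_i(x)=V_i(A[0,x])$, and let $\phi_j(x)$ be the $(j+1)$-th largest of the numbers $F_i(x)$.

We will twice use the following observation. Let groups $G$ and $H$ cover the agents and have exactly one common member. Suppose that $G$ with any one member omitted is served in $A[0,x]$, and that $H$ with any one member omitted is served in $A[x,R]$. Then (in) holds. Indeed, omit any agent from a group containing him, and omit the common member from the other group.

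\medskip\noindent\textbf{Step 1: a balanced cut.}
Suppose that $dj+1-r\le\phi_j(x)\le dj$ for some $x\in[1,R-1]$ and some $1\le j\le k-1$. Order the agents by $F_i(x)$. Let $G$ be the top $j+1$ and $H$ the bottom $k-j+1$, so that they share one agent. The members of $G$ value $A[0,x]$ at least $dj+1-r$, and those of $H$ value $A[x,R]$ at least $d(k-j)+1-r$.

Apply $\Thin(j)$ to $G$ and $A[0,x]\subseteq B[0,x]$, and $\Thin(k-j)$ to $H$ and $A[x,R]\subseteq B[x,R]$. If both give (in), the observation gives (in). If $G$ is served in $B[0,x]$, the other $k-j$ agents are served in $B[x,R]$ by $\Fat(k-j-1)$, which gives (out). If $H$ is served in $B[x,R]$, use $\Fat(j-1)$ on $B[0,x]$ in the same way.

\medskip\noindent\textbf{Step 2: no balanced cut.}
Otherwise, let $j$ be the largest index in $\{0,\dots,k-1\}$ with $\phi_j(1)\ge dj$. Then $\phi_{j+1}(R-1)\le d(j+1)+1-r$. For $j+1=k$ the right-hand side is $M$. For $j+1<k$ we have $\phi_{j+1}(1)<d(j+1)$, and the inequality follows from continuity and the failure of Step~1. Therefore
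\begin{equation}\label{eq:ends}
\begin{aligned}
&\text{at least $j+1$ agents value $A[0,1]$ at least $dj$, and}\\
&\text{at least $k-j$ agents value $A[R-1,R]$ at least $d(k-j-1)$.}
\end{aligned}
\end{equation}
These conditions are exchanged by reflecting the first axis and replacing $j$ with $k-1-j$.

Call an agent \emph{rich} if $F_i(3)>d(j+1)-r$. The reflected condition is $V_i(A[R-3,R])>d(k-j)-r$. No agent satisfies both, since $R\ge6$ and $d(k+1)-2r\ge M$. So either at most $j+1$ agents are rich, or at most $k-j$ satisfy the reflected condition. After reflecting if necessary, assume the former.

Form the leading group $G$, with pivot $f$ and mark $a$, as in Subsection~\ref{sub:marks}. Every non-rich agent values $A[3,R]$ at least $d(k-j-1)+1$. So the $k-j$ agents outside $G$ are served in $B[3,R]$ by $\Fat(k-j-1)$, and (out) follows if $G$ is served in $B[0,3]$. There are three cases.

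\begin{itemize}
\item \emph{The pivot is rich.} Every rich agent values $B[0,3]$ more than $dj+1$. By (G1), $\Mixed(j)$ applies to $G$ and $B[0,3]$, and we get (out).

\item \emph{The pivot is not rich and $j\ge1$.} Here $0<a\le1$. Apply $\Thin(j)$ to $G$ and $A[0,a]\subseteq B[0,3]$. If it gives (out), we are done. Otherwise every $j$ members of $G$ are served in $A[0,a]$. Let $H$ consist of $f$ and the agents outside $G$. By (G2) they value $A[a,R]$ at least $d(k-j)+1-r$. Apply $\Thin(k-j)$ to $H$ and $A[a,R]\subseteq B[a,R]$. If it gives (out), serve $G\setminus\{f\}$ in $A[0,a]$ to get (out). If it gives (in), the observation gives (in).

\item \emph{The pivot is not rich and $j=0$.} Then nobody is rich. If some agent has $F_i(3)\ge1$, give him $B[0,3]$ and serve the others in $B[3,R]$, which gives (out). Otherwise go to Step~3.
\end{itemize}

\noindent\textbf{Step 3: creating another short side.}
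Now $F_i(3)<1$ for all $i$. Let $u$ be the first point at which some agent $e$ has $F_e(u)=1$. Then $3<u<R$, and everybody values $A[u,R]$ at least $M-1$. Put
\[
\lambda=\max(R-u,\;Rw)<R .
\]
Define a box $A'\subseteq B$ as follows. Its first side is $[R-\lambda,R]$. Its other sides are those of $A$, except that each side shorter than $\lambda/R$ is extended within $B$ to length $\lambda/R$. This is possible because the sides of $B$ have length at least $1$.

The shortest side of $A'$ has length $\lambda/R$. Its first side is short, and so is every side that was short in $A$. Hence $r(A')\ge r+1$. Since $A'\supseteq A[u,R]$, everybody values $A'$ at least $dk+1-r(A')$. By the downward induction, $\Thin(k)$ holds for $A'\subseteq B$.

If it gives (out), we are done. Suppose it gives (in). If $\lambda=Rw$, then no side was extended, so $A'\subseteq A$ and (in) holds for $A$. If $\lambda=R-u$, then $A'\subseteq B[u,R]$. Serve everybody but $e$ in $A'$, and give $e$ the fat box $B[0,u]$. This gives (out). \qed

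\subsubsection{Mixed procedure}

Put $F_i(x)=V_i(B[0,x])$, and let $p_j$ be the $(j+1)$-th smallest $j$-mark. Then $0=p_0\le p_1\le\dots\le p_k$, and $p_k$ is the $k$-mark of a full agent $e$.

\medskip\noindent\textbf{Step 1: the value lies near one end.}
Suppose $p_k\le\ell-1$. Apply $\Thin(k)$ to $B[0,p_k]\subseteq B$. In case (out) we are done. In case (in), serve everybody but $e$ in $B[0,p_k]$, and give $e$ the fat box $B[p_k,\ell]$, which he values at least $1$.

If $F_i(1)<1$ for all $i$, then all agents are full and value $B[1,\ell]$ more than $dk$. The previous paragraph then applies after a reflection. So we may assume that $p_k>2$ and that some agent has $F_i(1)\ge1$.

\medskip\noindent\textbf{Step 2: a balanced cut.}
Suppose $1<p_j\le2$ for some $j$, so that $1\le j\le k-1$. The $j$ agents with the smallest $j$-marks are served in $B[0,p_j]$ by $\Fat(j-1)$. The other $k-j+1$ agents have $j$-marks at least $p_j>1$. They are therefore full, and value $B[p_j,\ell]$ at least $d(k-j)+1$. Serve them there by $\Fat(k-j)$.

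\medskip\noindent\textbf{Step 3: no balanced cut.}
Otherwise $p_j\le1$ and $p_{j+1}>2$ for some $j<k$. Call an agent \emph{rich} if $F_i(2)\ge d(j+1)$. At most $j+1$ agents are rich, and every agent who is not full is rich. Thus every non-rich agent is full, and values $B[2,\ell]$ more than $d(k-j-1)+1$.

Form the leading group $G$, with pivot $f$ and mark $a$. The agents outside $G$ are served in $B[2,\ell]$ by $\Fat(k-j-1)$, so it suffices to serve $G$ in $B[0,2]$. If $j=0$, we can take $G$ to be the rich agent if there is one, and otherwise an agent with $F_i(1)\ge1$. He receives $B[0,2]$. For $j\ge1$ there are two cases.

\begin{itemize}
\item \emph{Case $a>1$.} By (G1) the pivot is rich, so he values $B[1,2]$ more than $d$. Auction $B[1,2]$ within $G$ with $g(t)=d(t-1)+1$. There are $t\ge1$ winners, who are served there by $\Fat(t-1)$. A rich non-winner has
\[
F_i(1)>d(j+1)-(dt+1)\ge d(j-t)+1,
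\]
since $d\ge2$. A non-rich non-winner has $F_i(1)\ge dj\ge d(j-t)+1$ by (G1). So the non-winners, if any, are served in $B[0,1]$ by $\Fat(j-t)$.

\item \emph{Case $a\le1$.} Apply $\Thin(j)$ to $G$ and $B[0,a]\subseteq B[0,2]$. In case (out) we are done. In case (in), serve $G\setminus\{f\}$ in $B[0,a]$. If $f$ is rich, give him $B[a,2]$, which he values at least $d$. If not, then by (G2) he and the agents outside $G$ value $B[a,\ell]$ at least $d(k-j)+1$. Serve these $k-j+1$ agents there by $\Fat(k-j)$. \qed
\end{itemize}

This completes the induction.

\begin{proof}[Proof of Theorems~\ref{thm:walls} and~\ref{thm:cubes}]
The lower bounds of Theorem~\ref{thm:walls} follow from $\Fat(n-1)$ and Lemma~\ref{lem:arch} with $a=d$. The upper bound is Claim~\ref{cl:corner}. A $6$-fat box is the union of at most $6^{d-1}$ cubes, possibly overlapping, and one of them carries at least a $6^{1-d}$ fraction of its value. This gives the lower bound of Theorem~\ref{thm:cubes}. Its upper bound is Claim~\ref{cl:cubes}.
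\end{proof}

\subsection{A cake with zero walls}

We now prove Theorem~\ref{thm:open}. The usable pieces are $\Rotated_R$, where $R\ge6$ will be chosen last. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$.

The induction requires obstacles. Put $\kappa=10d$. A \emph{post} is an open ball, and its \emph{clearing} is the concentric ball with $\kappa$ times the radius. An \emph{instance} consists of $m$ agents and $h$ posts, such that all valuations vanish on all clearings. A \emph{solution} serves the agents with pieces that avoid the posts. The \emph{size} of the instance is
\[
N=m+bh,
\]
where $b$ is a large integer depending only on $d$. It is fixed by Lemmas~\ref{lem:posts} and~\ref{lem:small}.

Call a box \emph{standard} if it is axis-parallel and $6$-fat. We use three facts.
\begin{enumerate}
\item[(F1)] A valuation of total value $x$ admits at least $(x-1)/d$ disjoint standard boxes worth at least $1$ each. This follows from Theorem~\ref{thm:walls}, applied to a cube containing the support.
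\item[(F2)] A ball of radius $s$ meets only $O(1)$ disjoint standard boxes of diameter at least $s/(2\kappa)$. To see this, shrink each box to diameter $s/(2\kappa)$ towards a point it shares with the ball, and compare volumes.
\item[(F3)] A box of positive value that meets a post of radius $s$ has diameter at least $s$, because it must leave the clearing.
\end{enumerate}

\subsubsection{Two base cases}

\begin{lemma}\label{lem:posts}
If $b$ is large enough, every instance with $h\ge m$ in which all total values are at least $N$ has a solution.
\end{lemma}

\begin{proof}
By (F1)--(F3), each agent has a list of at least $(bh-1)/d-O(h)$ disjoint standard boxes of value at least $1$ that avoid the posts. Repeatedly take a box of smallest diameter from the lists of the unserved agents, give it to its owner, and delete the boxes overlapping it. By (F2), each round deletes $O(1)$ boxes from each list. There are $m\le h$ rounds, so for large $b$ no list runs out.
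\end{proof}

\begin{lemma}\label{lem:small}
Let $b\ge2^{d+1}(2d+2^d)$. For every $K$ and every $\varepsilon\in(0,1]$ there is an $R$ such that every instance of size $N\le K$ in which all total values are at least $(1+\varepsilon)N$ has a solution.
\end{lemma}

\begin{proof}
Scale the totals to $(1+\varepsilon)N\le2K$. Given an orthonormal frame, call a pair of points $(x,y)$ \emph{flat} if some coordinate of $x-y$ exceeds $R$ times another in absolute value. For $x\ne y$ and a uniformly random frame, the probability of this is a number $\pi(R)$ that does not depend on the pair and tends to $0$ as $R\to\infty$. Choose $R$ with $4K^3\pi(R)<(\varepsilon/2d)^2$. Summing over the agents and averaging gives a frame in which, for every $i$, the flat pairs have $(V_i\times V_i)$-measure less than $(\varepsilon/2d)^2$. For the rest of this proof, boxes are parallel to this frame.

Every box $X$ with $V_i(X)\ge1+\varepsilon$ contains an $R$-fat box of value at least $1$ to agent $i$. Indeed, let $w$ be its shortest side. In each direction, mark off a slab of value $\varepsilon/2d$ at each end of $X$. The interval between the two slabs has length at most $Rw$, since otherwise every pair with one point in each slab would be flat. Extend this interval, within $X$, to length $w$ if it is shorter. The product of the $d$ intervals is $R$-fat and misses at most $\varepsilon$ of the value.

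It remains to find disjoint boxes of arbitrary aspect ratio, each worth $1+\varepsilon$ to its recipient, that avoid the posts. Take a cube containing all supports and clearings, and subdivide it dyadically. A post of radius $s$ is covered by at most $2^d$ dyadic cubes that meet it and have side in $[2s,4s)$. These lie in its clearing. Keeping only the maximal cubes, we cover all posts by $t\le2^dh$ disjoint dyadic cubes of zero value.

If $t\ge1$, the complement of these cubes splits into at most $(2d+2^d)(2t-1)$ boxes. To see this, take the smallest dyadic cube $Q$ containing all of them. The part outside $Q$ splits into at most $2d$ boxes. If $t>1$, at least two of the $2^d$ children of $Q$ contain some of the cubes. Recurse in those children, and keep the other children as boxes.

So all the value lies in $q\le1+bh$ disjoint boxes that avoid the posts. Each total is at least $(1+\varepsilon)(m+q-1)$. Apply Lemma~\ref{lem:arch} with $a=1$ to the valuations $V_i/(1+\varepsilon)$.
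\end{proof}

\subsubsection{Building a fence}

Fix $b$ as in the two lemmas, and put $\delta=1/(4d+4)$.

\begin{lemma}\label{lem:fence}
Consider an instance of size $N$ in which all total values are at most $2N$. There are a sphere $\Sigma$, centered at the origin and of radius between $1$ and $2$, an allocation serving $O(N^{1-2\delta})$ of the agents, and a set $U$, with the following properties.
\begin{enumerate}
\item[(a)] Every unserved agent values $U$ at $O(N^{1-2\delta})$.
\item[(b)] Remove $U$ from the valuations, and restrict them to the inside or to the outside of $\Sigma$. There are sets of $h_1$ and $h_2$ posts that make these restrictions an inner and an outer instance, with $h_1+h_2\le h+O(N^{1-2\delta})$.
\item[(c)] Split the unserved agents into two groups in any way. A solution of the inner instance for one group and a solution of the outer instance for the other, together with the allocation, form a solution of the original instance.
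\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\lceil N^{4\delta}\rceil$ and $T=N/\sqrt J$. Then $T=O(N^{1-2\delta})$ and $J^d=O(T)$.

\medskip\noindent\emph{Choosing the sphere.}
Divide the region $1\le|x|<2$ into $J$ concentric shells of equal thickness. An agent is \emph{exposed} in a shell if he values it at least $T$. Each agent is exposed in at most $2\sqrt J$ shells. So for some shell $W$, the number of exposed agents plus the number of post centers in $W$ is at most $(2\sqrt J\,m+h)/J\le2T$. Let $\Sigma$ be the middle sphere of $W$, and put $\rho=1/(20\kappa J)$. Every point at distance less than $10\kappa\rho$ from $\Sigma$ lies in $W$. Cover $\Sigma$ by $O(J^d)$ open balls of radius $\rho$ centered on it. These form the \emph{fence}.

\medskip\noindent\emph{Serving exposed agents.}
For a standard box $P$ define
\[
\psi(P)=\diam P+\frac{\dist(P,\Sigma)}{4\kappa}.
\]
Call $P$ \emph{available} if $\psi(P)\le\rho$, it avoids the original posts, it is disjoint from the boxes allocated so far, and it is worth at least $1$ to some unserved agent exposed in $W$. While an available box exists, choose one minimizing $\psi$ and give it to such an agent. The minimum exists by compactness. At most $2T$ boxes are allocated.

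The \emph{new posts} are the balls of the fence and, for each allocated box $P$, the open ball of radius $\diam P$ around its center. There are $O(T)$ new posts, all of radius at most $\rho$. Let $U$ be the union of their clearings. Every point of $U$ is within $6\kappa\rho$ of $\Sigma$, so $U\subseteq W$.

\medskip\noindent\emph{Proof of (a).}
This is clear for an agent who is not exposed. Let $i$ be exposed and unserved. Apply (F1) to the restriction of $V_i$ to $U$, obtaining at least $(V_i(U)-1)/d$ disjoint standard boxes, all of which meet $U$.

First discard each box that meets the clearing of a new post and has diameter more than half the radius of that post. By (F2) this removes $O(T)$ boxes. The remaining boxes have diameter at most $\rho/2$. By (F3), an original post meeting one of them has radius at most $\rho/2$, so its center is in $W$. There are at most $2T$ such posts. Discard the boxes that meet them, which by (F2) and (F3) removes another $O(T)$ boxes.

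We claim that no box $Q$ is left. Suppose $Q$ meets the clearing belonging to an allocated box, and let $P$ be the earliest such box. Then $Q$ is disjoint from all boxes allocated before $P$. Moreover, $\diam Q\le\frac12\diam P$ and $\dist(Q,\Sigma)\le\dist(P,\Sigma)+(\kappa+1)\diam P$. Hence
\[
\psi(Q)\le\psi(P)-\Bigl(\frac12-\frac{\kappa+1}{4\kappa}\Bigr)\diam P<\psi(P).
\]
So $Q$ was available when $P$ was chosen, contradicting the minimality of $\psi(P)$. Otherwise $Q$ is disjoint from all allocated boxes and meets the clearing of a ball of the fence. Then $\psi(Q)\le\rho/2+\rho/4$, so $Q$ was still available when the process stopped. This is again a contradiction. Thus $V_i(U)=O(T)$.

\medskip\noindent\emph{Proof of (b) and (c).}
Call an original post \emph{large} if its radius exceeds $2\rho$, and \emph{small} otherwise. Both instances receive all new posts and all small posts centered in $W$. Every other small post lies on one side of $\Sigma$, and goes to the instance on that side. The large posts go to the outer instance.

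For the inner instance, cover the inside of $\Sigma$ by $O(J^d)$ open balls of radius $\rho$, and use as additional posts those that meet a large post. If that large post has radius $s>2\rho$, then $s+(\kappa+1)\rho\le\kappa s$. So the clearing of the additional post lies in that of the large one, and has zero value. Both instances are therefore valid, and $h_1+h_2\le h+O(T)$.

A piece in a solution of the inner instance is connected, has a point inside $\Sigma$, and avoids the fence. So it lies inside $\Sigma$. Likewise the outer pieces lie outside $\Sigma$. By the choice of the two sets of posts, all these pieces avoid the original posts and the allocated boxes.
\end{proof}

\subsubsection{The division procedure}

Let $c_0=5^{-d}/2$, and fix $c>0$ with $2c(b+2)<c_0$. We may assume $\varepsilon\le c$. Let $K$ be a large number with $K^{-\delta}\le\varepsilon/2$, and take $R\ge 6$ from Lemma~\ref{lem:small}. Define the nondecreasing function
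\[
\gamma(N)=\begin{cases}1+\varepsilon,&N\le K,\\ 1+2\varepsilon-N^{-\delta},&N>K.\end{cases}
\]

\begin{claim}\label{cl:main}
If $K$ is large enough, every instance of size $N$ in which all total values are at least $\gamma(N)N$ has a solution.
\end{claim}

\begin{proof}
We use induction on $N$. By Lemmas~\ref{lem:posts} and~\ref{lem:small}, we may assume $N>K$ and $m>h$. In particular $N\le(b+1)m$. Scale each total to $M=\gamma(N)N\le2N$, and let $\mu$ be the average of the probability measures $V_i/M$.

The largest $\mu$-measure of a ball of radius $s$ is continuous in $s$, and increases from $0$ to $1$. After translating and scaling, we may assume that this largest measure equals $c_0$ for $s=1$, and is attained by the unit ball at the origin. The concentric ball of radius $2$ is covered by $5^d$ unit balls, so its measure is at most $1/2$. Apply Lemma~\ref{lem:fence}. Each side of $\Sigma$ has $\mu$-measure at least $c_0$.

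Write $E=N^{1-2\delta}$ and $\theta=\gamma((1-c)N)$. We have $\gamma(N)-\theta=\Omega(N^{-\delta})$. If $(1-c)N>K$, the difference is $((1-c)^{-\delta}-1)N^{-\delta}$. Otherwise it is $\varepsilon-N^{-\delta}\ge N^{-\delta}$.

Let $x_i$ and $y_i$ be the totals of an unserved agent in the inner and outer instances. Then $x_i+y_i\ge M-O(E)$. Hold an eval auction on the values $x_i$ with $g(t)=\theta(t+bh_1)$. Send the winners to the inner instance and the others to the outer instance. The resulting sizes satisfy $N_1+N_2\le N+O(E)$. Every winner has $x_i\ge\theta N_1$. Every other agent has
\[
y_i\ge M-O(E)-\theta(N_1+1)\ge\theta N_2+(\gamma(N)-\theta)N-O(E)\ge\theta N_2 ,
\]
where the last step holds for large $K$ because $(\gamma(N)-\theta)N=\Omega(N^{1-\delta})$.

Next we show that $N_1,N_2\le(1-c)N$. Suppose one of the instances is larger. For large $K$, the agents not sent to it, including those already served, number at most $cN+O(E)\le2c(b+1)m$. Since $\theta/\gamma(N)\ge1-\varepsilon\ge1-c$, each agent sent to it has value at least $\theta(1-c)N\ge(1-2c)M$ on its side of $\Sigma$. The opposite side therefore has $\mu$-measure at most $2c(b+1)+2c<c_0$, a contradiction.

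Thus $\gamma(N_1),\gamma(N_2)\le\theta$, and the induction hypothesis solves both instances. Lemma~\ref{lem:fence}(c) combines the solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Apply Claim~\ref{cl:main} with no posts, so that $N=n$. A total value of $(1+2\varepsilon)n$ suffices to serve all agents, and $R$ depends only on $d$ and $\varepsilon$. Replace $\varepsilon$ by $\varepsilon/2$.
\end{proof}

\section{Future Work}\label{sec:future}

Theorems~\ref{thm:walls} and~\ref{thm:open} treat the two extremes of a cake with corners and a cake with no walls. The half-plane lies between them. Its coefficient is between $3/2$ and $2$ by \cite{FS}, and our results do not narrow this range. It also remains open whether the coefficient of the plane is below $2$ for squares, or for axis-parallel fat rectangles.

In a cube of high dimension, the loss is exponential in $d$ for aspect ratio $1$ and linear for aspect ratio $6$. We do not know the smallest aspect ratio for which the formula of Theorem~\ref{thm:walls} holds, or the correct exponent in Theorem~\ref{thm:cubes}.

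Finally, the thin procedure may explore several alternatives before settling on an allocation. It would be useful to know whether the optimal share can be attained with polynomially many queries, and whether it is compatible with envy-freeness.

\end{document}
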